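\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent\textbf{Proof.\ }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\LARGE Non-extensive Bose-Einstein Condensation\\[7pt]
for a Two-Body Interaction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We construct a smooth, radial, integrable pair potential of positive type for
which the three-dimensional Bose gas, along an increasing sequence of periodic
cubes, has generalized condensation while no one-particle state is
macroscopically occupied. Along a second sequence of cubes the same gas has
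ordinary condensation. Added to the imperfect Bose gas, the potential gives
spontaneous breaking of the gauge symmetry without macroscopic occupation.
\end{abstract}

\section{Introduction}
A homogeneous Bose gas can condense in more than one way, and one would like to
know which ways are open to particles that interact through a pair potential
$v$. In a periodic cube $\Lambda\subset\R^3$ of volume $V=L^3$ such particles
have the Hamiltonian
\begin{equation}\label{ham}
T+U=\sum_k|k|^2a_k^*a_k+\frac1{2V}\sum_{q,k,k'}\hat v(q)\,
a^*_{k+q}a^*_{k'-q}a_{k'}a_k ,
\end{equation}
with momenta in $(2\pi/L)\Z^3$. We write $N_k=a_k^*a_k$ and $N=\sum_kN_k$.

Generalized condensation \cite{G,BLP} means that every neighbourhood of $k=0$,
however small, carries a fixed fraction of the particles. It is called
non-extensive, or of type III, if no single level does so. This is known to
happen for the free gas in very anisotropic boxes \cite{BLP}, and for free or
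mean-field gases in inhomogeneous media \cite{LZ,JPZ}. Michoel and Verbeure
\cite{MV} found it in cubes for an interacting gas; see also \cite{BZ}. Their
interaction is a function of the $N_k$, and does not come from a potential.

For (\ref{ham}) one expects the opposite. When $\hat v\geq0$ the exchange
energy opposes any splitting of the condensate \cite{NS}. The recent proofs of
condensation in the thermodynamic limit, for dilute gases with repulsive
potentials of finite range, indeed give a macroscopic $N_0$ \cite{O1,O2,O3}. A
related expectation concerns the gauge symmetry. Lieb, Seiringer and Yngvason
\cite{LSY} proved that a macroscopic $N_0$ implies its spontaneous breaking, and
posed the converse, for realistic systems, as an open problem.

Here we prove that non-extensive condensation does occur for (\ref{ham}), with
no term omitted. The potential is fixed, smooth, radial, integrable and
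superstable, and $\hat v\geq0$. One potential serves for an interval of
temperatures and an interval of densities. The condensation is non-extensive
along one increasing sequence of cubes and extensive along another, so the
density of the $k=0$ condensate has no thermodynamic limit. For (\ref{ham})
itself this is proved in the canonical ensemble, for suitable particle numbers.
After adding a term $\lambda N^2/V$ it holds in the grand-canonical ensemble,
and there the gauge symmetry is spontaneously broken along both sequences. Thus
the converse asked for in \cite{LSY} fails in the class of Hamiltonians
considered there, namely (\ref{ham}) with bounded $\hat v$. The precise
statement is Theorem~\ref{t3}.

In section \ref{SM} we define the potential. Its tail is a sum of Kac
potentials \cite{LP,L} of rapidly growing ranges. (A radial potential with an
integrable tail is designed in \cite{O4} for a different purpose, a classical
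phase transition.) In section \ref{LV} we show that the gas forms a lattice of
large liquid drops in a thin vapour. In section \ref{BEC} we prove that
different drops are incoherent and that each drop is condensed.

This last step follows the strategy of \cite{O1,O2,O3}: the one-particle density
matrix is an overlap of two measures, and these are compared by moving particles
along random routes which avoid bad cells. That strategy builds on
\cite{BPP,HM,PS}. Combining localization with a tilting of the Gibbs state to
control many cells at once is also done in \cite{O1}. We prove all the versions
that we need, since here the potential changes sign, has infinite range, and two
phases coexist.

\section{The model}\label{SM}
The Hamiltonian of \cite{MV} is the imperfect Bose gas plus
$(\lambda/2V)\sum_kN_k^2$. We put the full interaction $U$ in the place of this
term:
\begin{equation}\label{H}
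H=T+U+\frac\lambda VN^2-\mu N .
\end{equation}
The Gibbs state $\omega$ of $H$ is a mixture of the canonical Gibbs states of
(\ref{ham}).

Fix a smooth radial $j\geq0$, supported in $|x|\leq\frac12$, with $\int j=1$.
Then $\int j^2\geq1$. Fix a radial Schwartz function $\phi\geq0$ with
$\int\phi=1$ and with $\hat\phi\geq0$ supported in the unit ball. Let
$\langle x\rangle=(1+|x|^2)^{1/2}$, and let $G$ be the multiple of
$\phi*\langle x\rangle^{-5}$ with integral one. For any sequence
$m_i\in\{1,2,4,8,\ldots\}$ put
\[
G_i(x)=m_i^{-3}G(x/m_i)\Big(1+\frac{\sin2\pi m_i|x|}{4\pi m_i|x|}\Big).
\]
Then $G_i$ is positive and decays like $|x|^{-5}$, $|\nabla G_i|\leq Cm_iG_i$,
and $0\leq\hat G_i\leq\hat G_i(0)=1$. The support of $\hat G_i$ lies within
distance $1/m_i$ of the origin or of the sphere of radius $2\pi m_i$. A power of
$4$ is a sum of three squares only in the trivial way. Hence, on $2\pi\Z^3$,
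$\hat G_i$ is non-zero exactly at $0$ and at the six points of length $2\pi m_i$
on the axes. The potential is
\begin{equation}\label{v}
v=g\,j*j-j*K*j,\qquad K=\sum_{i\geq1}\kappa_iK_i,\qquad
K_i(x)=R_i^{-3}G_i(x/R_i),
\end{equation}
where
\[
\kappa_1=g-2\tau,\qquad\kappa_i=2^{1-i}\tau\quad(i\geq2),\qquad\lambda=g^3 ,
\]
and $\tau$ is a constant times $g^2$, fixed after Lemma \ref{base}. Clearly $v$
is smooth, radial and integrable, and $\hat v\geq\tau\hat j^2$, so $v$ is
superstable. The cubes will have sides $L=R_n$.

The parameters are chosen in this order: a small $\alpha>0$; a small $g$; a
large $\beta_0$; an arbitrary $\beta_1>\beta_0$ and the arbitrary sequence
$(m_i)$; and finally powers of two $R_1,R_2,\ldots$, each large in terms of all
that precedes it. Throughout, $\beta\in[\beta_0,\beta_1]$. Constants $c,C$ do
not depend on $g$ or on later choices. Constants $c_i,C_i$ may depend on
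everything chosen before $R_i$. Since $|\nabla K_i|\leq Cm_iR_i^{-1}K_i$, we may
assume $|\nabla K|\leq g^3K$.

Heuristically, the attraction cancels the mean-field repulsion up to order
$g^2$. The correlation energy then binds a liquid of density of order $1/g$,
much as in the quantum droplets of \cite{P}. In the cube of side $R_n$ the terms
$i<n$ keep liquid and vapour well separated, the term $i=n$ splits the liquid
into $m_n^3$ drops, and the terms $i>n$ are constant.

We regard a configuration $X$ as a counting measure and write
$X(f)=\sum_{x\in X}f(x)$, $u=j*X$, $Ku=K*u$ and $J_i=j*K_i*j$. The letter $B$
denotes a unit cube of the integer grid, and $N_B$ its particle number. With
$v_\Lambda$ the periodized potential and $\nu=\mu+\frac12v_\Lambda(0)$,
\[
H=T+\frac g2\int u^2-\frac12\int uKu+\frac\lambda VN^2-\nu N .
\]

We use localization in Fock space \cite{Le}. If $\chi_l$ are real Lipschitz
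functions with $\sum\chi_l^2=1$, the isometry $f\mapsto\oplus\chi_lf$ turns a
state $\sigma$ into states $\sigma_l$. Their configurations are obtained by
giving each particle $x$, independently, the label $l$ with probability
$\chi_l(x)^2$. With $S$ the entropy,
\begin{equation}\label{loc}
\sum_l\sigma_l(T)=\sigma(T)+\sigma\Big(X\big(\textstyle\sum_l|\nabla\chi_l|^2\big)\Big),
\qquad S(\sigma)\leq\sum_lS(\sigma_l).
\end{equation}
Comparison with the free gas shows that a state in a Dirichlet cube $Q$
satisfies, for $s\geq0$,
\begin{equation}\label{ent}
\sigma(\tfrac12T+sN)-\beta^{-1}S(\sigma)\geq-C\beta^{-5/2}e^{-\beta s}|Q| .
\end{equation}

Let $H_i=T+\frac g2\int u^2-\frac12\sum_{l\leq i}\kappa_l\int uK_lu$, $i\geq0$.
This interaction is superstable and tempered. Hence \cite{R} its free energy
density $f_i(\rho)$ and its pressure $p_i(\mu)$ exist as limits over Dirichlet
cubes. They are finite, convex, jointly continuous with $\beta$, and Legendre
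transforms of each other.

\begin{lemma}\label{base}
Let $F(\rho)=f_0(\rho)-g\rho^2/2$. Then
\begin{enumerate}
\item[(i)] $F(\rho)\geq c_0\min(g\rho,1)-C\beta^{-5/2}$, where $c_0>0$ depends
only on $j$;
\item[(ii)] for each $\epsilon>0$ there is $A\geq1$ such that
$F(A/g)\leq\epsilon A$ for all small $g$.
\end{enumerate}
\end{lemma}
\proof (i) Half of $T$ pays for the entropy, by (\ref{ent}). For
$\rho\leq\frac12$ use $\int u^2\geq N$. For $\rho>\frac12$ we must bound
$\frac12T+\frac g2\int(u-\rho)^2$ from below, the integral being over a cube
slightly larger than the container.

Decouple the unit cubes by Neumann conditions and fix the particles outside
$B$. Let $B$ be centred at $0$, let $B^+$ be the concentric cube of side $3$,
and put $\xi=\int_{B^+}x_1(u-\rho)\,dx$. Then
$\xi^2\leq C\int_{B^+}(u-\rho)^2$, and $\xi$ is a constant plus the sum of the
first coordinates of the particles in $B$. For uniformly distributed particles
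this sum has density at most $CN_B^{-1/2}$, so $\xi^2\geq cN_B$ with probability
at least $\frac34$. By the Poincar\'e inequality the probability is at least
$\frac12$ in any wave function whose kinetic energy $T_B$ in $B$ is below a
small constant. Thus $T_B+g\xi^2\geq c\min(gN_B,1)$. Finally, for each $B$,
either $\int_B(u-\rho)^2\geq\rho^2/4$ or some unit cube of $B^+$ holds at least
$\rho/54$ particles. Summing over $B$ gives (i).

(ii) Take the translation invariant pure quasi-free state with real mean field
$\sqrt{\rho_0}$, in which the variance $s(k)$ of $a_k+a^*_{-k}$ is $\delta$ for
$|k|\leq1/\delta$ and $1$ otherwise. Its kinetic energy density and its
depletion $\rho-\rho_0$ depend only on $\delta$. The variance of $u(x)$ is at
most $\rho_0(2\pi)^{-3}\int\hat j^2s+C_\delta$. Localizing in a large cube and
taking $\delta$ small gives $F(\rho)\leq\frac12\epsilon g\rho+C_\epsilon$.
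\qed

We fix $\epsilon_0=\min(c_0/4,1/24)$, the corresponding $A$, and
$\tau=\epsilon_0g^2/2A$. Put
\[
\theta_i=\kappa_i\hat G_i(2\pi m_i,0,0)>0,\qquad\ve_i=\theta_{i+1}/(10i^2).
\]
The next lemma gives a liquid and a vapour on every scale. Bounds on $f_i'$
refer to both one-sided derivatives.

\begin{lemma}\label{ladder}
For $i\geq1$ there are a number $\nu_i$ and minimizers
$\rho_i^-<\rho_i^+\leq C/g$ of $f_{i-1}(\rho)-\frac12\kappa_i\rho^2-\nu_i\rho$,
all depending on $\beta$, such that $|\nu_i|\leq Cg$, $\nu_i$ decreases to a
limit $\nu_\infty$, and
\begin{gather}
|f_i'-\nu_i|\leq\ve_i\quad\text{on }[2,1/2g],\label{flat}\\
\nu_{i+1}+\kappa_{i+1}\rho^+_{i+1}\geq\nu_i+2\ve_i,\qquad
\nu_{i+1}+\kappa_{i+1}\rho^-_{i+1}\leq\nu_i-2\ve_i,\label{step}\\
\nu_1+\kappa_1\rho_1^+\geq\tfrac12,\qquad\nu_1+\kappa_1\rho_1^-\leq g/8.\label{first}
\end{gather}
\end{lemma}
\proof We first check the Lebowitz-Penrose limit \cite{LP,L}: as
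$R_i\to\infty$,
\begin{equation}\label{kac}
p_i(\mu)\to\sup_\rho\{\mu\rho+\tfrac12\kappa_i\rho^2-f_{i-1}(\rho)\}.
\end{equation}
For the lower bound, fill cubes of side $r$, separated by corridors of width
$r^{9/10}$, with equal canonical Gibbs states of $H_{i-1}$. Let $R_i\to\infty$
and then $r\to\infty$. For the upper bound, localize the Gibbs state of $H_i$ in
a randomly shifted grid of cubes $Q$ of side $r$, with overlaps of width
$\sqrt r$. By superstability the mean of $\sum N_B^2$ is $O(V)$, uniformly in
$R_i$. So the error in (\ref{loc}) and the $H_{i-1}$-interaction between
different labels are $o(1)V$ as $r\to\infty$. If $N_Q$ counts the label $Q$,
then $\int uK_iu\leq(1+C_ir/R_i)r^{-3}\sum N_Q^2$. The cubes now decouple, and
the same two limits give (\ref{kac}). By convexity, $f_i$ converges to the
convex envelope of $f_{i-1}-\frac12\kappa_i\rho^2$, locally uniformly in
$\rho>0$ and $\beta$.

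We show by induction that $\rho_i^\pm$ can be found on opposite sides of
$I_i=[2-1/i,1/2g+1/i]$. For $i=1$ the function is $F+\tau\rho^2-\nu\rho$, which
vanishes at $0$. If $0\leq\nu\leq2\epsilon_0g$, Lemma \ref{base}(i) excludes
minimizers in $[\epsilon_0,1/g]$. They lie below this interval for $\nu=0$, and
above it for $\nu=2\epsilon_0g$ by Lemma \ref{base}(ii). The set of minimizers
has a closed graph, so for some $\nu_1$ in between both kinds occur. This gives
(\ref{first}).

Given $\rho_i^\pm$, the convex envelope has slope $\nu_i$ on $I_i$. Let
$d=1/(2i(i+1))$. For large $R_i$ we get $|f_i'-\nu_i|\leq\ve_i$ within distance
$d$ of $I_{i+1}$, and in particular (\ref{flat}). On $I_{i+1}$ the second
difference of $f_i-\frac12\kappa_{i+1}\rho^2-\nu\rho$ with step $d$ is at most
$2\ve_id-\kappa_{i+1}d^2<0$. So no minimizer lies in $I_{i+1}$, whatever $\nu$
is, and we obtain $\nu_{i+1}$ and $\rho^\pm_{i+1}$ as before. Comparing
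$\rho^+_{i+1}$ with $\rho^+_{i+1}-1$ gives
\[
\nu_{i+1}+\kappa_{i+1}\rho^+_{i+1}\geq
f_i(\rho^+_{i+1})-f_i(\rho^+_{i+1}-1)+\tfrac12\kappa_{i+1}\geq\nu_i+2\ve_i .
\]
Comparing $\rho^-_{i+1}$ with $\rho^-_{i+1}+1$ gives the other half of
(\ref{step}), and shows that $\nu_i$ decreases. Since
$f_{i-1}-\frac12\kappa_i\rho^2\geq\frac12\tau\rho^2-C$ and $\nu_i\leq g$, we have
$\rho_i^+\leq C/g$. Then $\nu_i-\nu_{i+1}\leq C\kappa_{i+1}/g$ by (\ref{step}).
\qed

\section{Liquid and vapour}\label{LV}
From now on $L=R_n$ with $n$ large, and $|\nu|\leq Cg$. For a state of finite
energy put
\[
\Omega(\sigma)=\sigma(H)-\beta^{-1}S(\sigma),\qquad
\Delta(\sigma)=\Omega(\sigma)-\Omega(\omega).
\]
By the variational principle, $\Delta(\sigma)\geq\Omega(\sigma)-\Omega(\sigma')$
for every $\sigma'$. Let $\PP$ be the Feynman-Kac measure of $\omega$, with
expectation $\EE$. The configuration at time $t$ is $X_t$. It is stationary and
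$\beta$-periodic, and $X=X_0$.

We begin with three general estimates.

\begin{lemma}\label{dens}
If $0\leq\psi_B\leq1$, then for every state $\sigma$
\[
\sum_B\psi_B\,\sigma(N_B^2)\leq Cg^{-3}\Delta(\sigma)+Cg^{-2}\sum_B\psi_B .
\]
\end{lemma}
\proof Let $e_b$, $b\geq1$, be the probability density proportional to
$e^{-|x|/b}$. Regard $\psi$ as a step function and put $\varphi=t\,e_b*\psi$,
where $0<t\leq\frac12$, and $u_\varphi=j*(\varphi X)\leq tu$. We claim that
\begin{equation}\label{thin}
\Delta(\sigma)\geq\sigma\Big(\int u_\varphi\big[(1-\tfrac t2)gu-Ku-Cg-b^{-2}\big]
-\frac1\beta\int\varphi u^2\Big)-\frac{C_b}\beta\int\psi .
\end{equation}
The right side is linear in $\psi$, so we may assume that $\psi$ is an indicator
function. Localize with $\chi_1^2=\varphi$ and $\chi_0^2=1-\varphi$, and compare
$\sigma$ with $\sigma_0$. The error in (\ref{loc}) is at most
$b^{-2}X(\varphi)$, and $X(\varphi)=\int u_\varphi$. The mean decrease of the
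potential terms is at least
\[
\int u_\varphi(gu-Ku)-\frac g2\int u_\varphi^2-CgX(\varphi).
\]
Comparing $\sigma_1$ with the free gas in the potential $-\beta^{-1}\ln\varphi$,
and using the Golden-Thompson inequality, we get
\[
S(\sigma_1)-\beta\sigma_1(T)\leq\sigma\big(X(\varphi|\ln\varphi|)\big)+C\int\varphi
\leq\sigma\Big(\int\varphi u^2\Big)+C\int\sqrt\varphi .
\]
Since $\int\sqrt\varphi\leq C_b\int\psi$ for an indicator function,
(\ref{thin}) follows.

Now let $0\leq\psi_1\leq1$ and $|\nabla\psi_1|\leq g^3\psi_1$. The function
$\psi_2=\tau\sum_{l\geq0}g^{-l-1}K^l\psi_1$ has the same two properties and the
same integral, and $g\psi_2-K\psi_2=\tau\psi_1$. From
$2u(x)u(y)\leq u(x)^2+u(y)^2$,
\[
\int\psi_2\,u(gu-Ku)\geq\frac\tau2\int(\psi_1+\psi_2)u^2 .
\]
Apply (\ref{thin}) to the cube averages of $\psi_2$, with $b=1/g$ and
$t=\tau/4g$. Then $u_\varphi=t(1+O(g^2))\psi_2u$. The term
$\frac\tau2\int\psi_2u^2$ absorbs the negative terms, up to $C\int\psi_2$. Hence
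\begin{equation}\label{slow}
\sigma\Big(\int\psi_1u^2\Big)\leq Cg^{-3}\Delta(\sigma)+Cg^{-2}\int\psi_1 .
\end{equation}
Finally apply (\ref{thin}) to the given $\psi$, with $b=1$ and $t=\frac12$. Now
$c\varphi u\leq u_\varphi\leq C\varphi u$, and $(Ku)^2\leq gK(u^2)$. So
\[
\sigma\Big(\int\varphi u^2\Big)\leq\frac Cg\Delta(\sigma)+\frac C{g^2}\int\psi
+C\sigma\Big(\int\frac{K\varphi}g\,u^2\Big).
\]
Use (\ref{slow}) with $\psi_1=K\varphi/g$, and note that
$\sum\psi_BN_B^2\leq C\int\varphi u^2$.
\qed

\begin{lemma}\label{tilt}
(i) If $0\leq\psi_B\leq1$, then
$\EE\exp(g\sum\psi_BN_B)\leq\exp(C\sum\psi_B)$.

(ii) Let $h_z$, $z\in Z$, be Lipschitz functions of $X$ with values in $[0,1]$
and $\sum_{x\in X}(\sum_z|\nabla_xh_z|)^2\leq\delta|Z|$. Suppose that, for each
$Z'\subset Z$, every state supported in $\{h_z>0\text{ for all }z\in Z'\}$ has
$\Delta\geq E|Z'|$. If $t\geq1$ and $t/\beta+\delta t^2\leq E/15$, then
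\[
\PP(h_z=1\text{ for all }z\in Z)\leq e^{-t|Z|}.
\]
\end{lemma}
\proof Let $F$ be a Lipschitz function of $X$ growing at most linearly in $N$.
Put $p=\omega(e^F)$, $\sigma=e^{F/2}\omega e^{F/2}/p$ and
$\tilde\sigma=\omega^{1/2}e^F\omega^{1/2}/p$. These two states have the same
entropy. Expanding in eigenfunctions of $H$ gives
$\sigma(H)=\tilde\sigma(H)+\frac14\sigma(|\nabla F|^2)$. The map
$f\,d\PP\mapsto\omega^{1/2}f\omega^{1/2}$ is a channel from laws of $X$ to
states, so it does not increase relative entropy. Thus
$0\leq\beta\Delta(\tilde\sigma)\leq\sigma(F)-\ln p$, and
\begin{equation}\label{agmon}
\ln p\leq\sigma(F),\qquad
\Delta(\sigma)\leq\beta^{-1}(\sigma(F)-\ln p)+\tfrac14\sigma(|\nabla F|^2).
\end{equation}

(i) Take $F=gX(Ce_1*\psi)\geq g\sum\psi_BN_B$. Then $p\geq1$ and
$|\nabla F|^2\leq CgF$, so $\Delta(\sigma)\leq Cg\,\sigma(F)$. With
$s=\sum\psi_B$, the Schwarz inequality and Lemma \ref{dens} give
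$\sigma(F)^2\leq Cs(\sigma(F)+s)$. Hence $\ln p\leq Cs$.

(ii) Let $\chi_{Z'}=\prod_{z\in Z'}\sin(\pi h_z/2)\prod_{z\notin Z'}\cos(\pi h_z/2)$.
Splitting a state $\sigma$ into the normalized pieces
$\chi_{Z'}\sigma\chi_{Z'}$ raises the mean energy by at most $3\delta|Z|$ and
lowers the mean entropy by at most $|Z|\ln2$. As $\sin^2(\pi h/2)\geq2h-1$, the
hypothesis gives, for every $\sigma$,
\[
\Delta(\sigma)\geq E\sum_z\sigma(2h_z-1)-(3\delta+\beta^{-1})|Z| .
\]
Take $F=4t\sum(h_z-1)$ and suppose that $p>e^{-t|Z|}$. By (\ref{agmon}),
$\sum\sigma(h_z)\geq\frac34|Z|$ and
$\Delta(\sigma)\leq(t/\beta+4\delta t^2)|Z|$. These bounds are incompatible.
\qed

\begin{lemma}\label{move}
Let $B_1,\ldots,B_r$ be distinct and $0<t\leq\beta/2$. Let $M_l$ be the number
of trajectories that are in $B_l$ at time $0$ and reach distance $D_l$ from
$B_l$ by time $t$. Then
\[
\EE\prod_lM_l\leq\prod_lCg^{-1}(1+t)^{3/2}e^{-cD_l^2/t}.
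\]
\end{lemma}
\proof Fix $N$, let $H$ act on labelled particles, and let $\Pi$ be the
symmetrizer. Let $\chi$ and $\chi'$ be the indicators of $x_l\in B_l$ and of
$x_l\in B'_l$ for all $l\leq r$. For $I\subset\{1,\ldots,r\}$ let $H^I$ be $H$
with the particles $l\in I$ killed at distance $D_l$ from $B_l$. Consider, for
$0<\mathrm{Re}\,z<\beta$,
\[
F(z)=\sum_I(-1)^{|I|}\tr\big(\chi e^{-zH^I}\chi'\Pi e^{-(\beta-z)H}\big).
\]
At $z=t$ this is the weight of the paths on which each particle $l\leq r$ starts
in $B_l$, reaches distance $D_l$, and is in $B'_l$ at time $t$. Since all heat
kernels are positive,
$\|e^{-zH^I/2}\chi\Pi e^{-(\beta-z)H/2}\|_2^2\leq\tr(\chi\Pi e^{-\beta H})$.
Hence
\[
|F|\leq F_*=2^r\big[\tr(\chi\Pi e^{-\beta H})\,\tr(\chi'\Pi e^{-\beta H})\big]^{1/2}.
\]
For fixed $N$ and $L$ the potential is bounded. So $F(s)=O(e^{-q/s})$ as
$s\downarrow0$, where $q=\frac1{24}\sum(D_l^2+\mathrm{dist}(B_l,B'_l)^2)$.

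We use the Phragm\'en-Lindel\"of argument of \cite{CS}. A function analytic and
bounded by $F_*$ on $\mathrm{Re}\,\zeta>0$, and $O(e^{-q\zeta})$ on the positive
axis, is bounded by $F_*e^{-q\,\mathrm{Re}\,\zeta}$. With $\zeta=1/z-1/\beta$ we
obtain $F(t)\leq F_*e^{-q/2t}$. Summing over labels, over $N$ and over the
$B'_l$ gives
\[
\EE\prod M_l\leq2^re^{-\sum D_l^2/48t}\sum_{B'}\prod_lw_l(B'_l)
\Big(\EE\prod N_{B_l}\;\EE\prod N_{B'_l}\Big)^{1/2},
\]
where $w_l(B')=\exp(-\mathrm{dist}(B_l,B')^2/48t)$. The sums of $w_l(B')$ over
$l$ and over $B'$ are at most $W=C(1+t)^{3/2}$. By $x\leq e^x$ and Lemma
\ref{tilt}(i), $\EE\prod N_{B_l}\leq(C/g)^r$ and
$\EE\prod_l\sum_{B'}w_l(B')N_{B'}\leq(CW/g)^r$. The Schwarz inequality in $B'$
ends the proof.
\qed

The local chemical potential produced by the scales above $i$ is
\[
\Phi_i=\nu-2\lambda N/V+\sum_{l>i}\kappa_lJ_l*X .
\]
The function $W_i=H-H_i$ of the configuration satisfies
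\begin{equation}\label{W}
W_i(X)-W_i(X+\xi)=\xi(\Phi_i)+\frac12\sum_{l>i}\kappa_l\,\xi(J_l*\xi)
-\frac\lambda V\xi(1)^2 ,
\end{equation}
and each $\xi(J_l*\xi)$ is non-negative.

Put $\rho_*=C/g$ with a large constant $C$, and $C_*=10g\rho_*$. For
$1\leq i<n$ we shall choose, in this order and before $R_i$, a small $\eta_i$, a
large integer $A_i$ and a small dyadic $s_i$. A \emph{box} of level $i$ is a
cube of half-side $A_iR_i$ centred in $R_i\Z^3$. Divide $\Lambda$ into cells $Q$
of side $r=s_iR_i$, and let $\zeta_Q$ be the indicator of $Q$ mollified over a
distance $r^{9/10}$. Let $\rho$ be the step function with values
$\rho_Q=X(\zeta_Q)/|Q|$. Let $\Phi$ be the step function given by $\Phi_{i-1}$
at the centres of the cells. Measuring lengths in units of $R_i$, put, for a step
function $w$ supported in a box,
\[
\Gamma(w)=\int\big[f_{i-1}(\rho)-f_{i-1}(\rho+w)+\Phi w\big]
+\frac{\kappa_i}2\int w\,G_i*w .
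\]
Let $\bar G_i$ be the average of $G_i$ and the probability density
$c\langle x\rangle^{-4}$, and $\bar K_i=R_i^{-3}\bar G_i(\cdot/R_i)$. A box is
\emph{dense} if $\bar K_i*X>\rho_*$ somewhere in it. It is \emph{unstable} if it
is not dense, $N\leq\rho_*V$, $|\Phi|\leq C_*$ in the box, and
$\Gamma(w)\geq\eta_i$ for some $w$ with $0\leq\rho+w\leq\max(\rho,\rho_*)$. In
both cases it is \emph{defective}.

\begin{lemma}\label{boxes}
Given $\eta_i$ and $A_i$, let $s_i$ be small and then $R_i$ large. For every set
$Z$ of boxes of level $i$,
$\PP(\text{all are defective})\leq\exp(-c_iR_i^3|Z|)$.
\end{lemma}
\proof We may pass to a fixed fraction of $Z$, and a factor $C_i^{|Z|}$ is
harmless. A dense box contains one of $C_i$ grid points $y$ with
$\bar K_i*X(y)>\rho_*/2$. For dense boxes the claim therefore follows from Lemma
\ref{tilt}(i), with $\psi_B=c_iR_i^3\sum_y\sup_B\bar K_i(\cdot-y)$.

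For an unstable box the data $(\beta,\rho,\Phi)$ lie in a compact
finite-dimensional set which does not depend on $R_i$. The integral of $\rho$
over the box has a bound independent of $s_i$. Cover this set by finitely many
small balls. To each ball attach a step function $\rho^*$ and numbers $\mu_Q$
such that, on the doubled ball, $\Gamma(\rho^*-\rho)\geq\eta_i/2$ even after
$f_{i-1}(\rho_Q)$ is replaced by $\mu_Q\rho_Q-p_{i-1}(\mu_Q)$. We may prescribe
a ball for each box, and assume that the boxes are at mutual distance at least
$DR_i$, with $D$ large.

Let $h_z$ be the indicator of $N\leq\rho_*V$ times a Lipschitz function of the
data of the box $z$, equal to $1$ on its ball and to $0$ off the doubled ball.
We have $|\nabla\zeta_Q|^2\leq C\zeta_Q$. The kernel
$J=\sum_{l\geq i}\kappa_lJ_l$ satisfies $|\nabla J|\leq C_iR_i^{-1}J$ and
$\sum_zJ(z-x)\leq C_iR_i^{-3}$, and $J*X\leq C$ in the box when $h_z>0$. Hence
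the gradient condition of Lemma \ref{tilt}(ii) holds with $\delta=C_iR_i^{-3}$.

Let $\sigma$ be supported where $h_z>0$ for $z\in Z'$. For each cell $Q$ of
these boxes take $\chi_Q$ supported in $Q$ and equal to $1$ at distance more
than $r^{9/10}$ from $\partial Q$. Localize, discard the states $\sigma_Q$, and
insert instead canonical Gibbs states of $H_{i-1}$ with
$\lfloor\rho^*_Q|Q|\rfloor$ particles, at distance $2r^{9/10}$ from
$\partial Q$. The $H_{i-1}$-free energy of $\sigma_Q$ is at least
$\mu_Q\sigma_Q(N)-|Q|(p_{i-1}(\mu_Q)+o(1))$. That of the new state is
$|Q|(f_{i-1}(\rho^*_Q)+o(1))$. The change of $W_{i-1}$ is given by (\ref{W}),
where we drop the terms $l>i$. So $\Omega$ decreases by at least
$\frac12\eta_iR_i^3|Z'|$, up to the following errors.
\begin{enumerate}
\item Replacing $\Phi_{i-1}$ and $J_i$ by constants on the cells costs
$O(s_i)R_i^3|Z'|$, with a constant independent of $s_i$.
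\item The terms of $\xi(J_i*\xi)$ which join different boxes, and the last term
of (\ref{W}), cost at most $C_iD^{-3}R_i^3|Z'|$.
\item There remain the error in (\ref{loc}), the difference between $|Q|\rho_Q$
and the number of particles discarded from $Q$, and the $H_{i-1}$-interactions
between different pieces or periodic images. These come from the layers along
the cell boundaries and from the $|x|^{-5}$ tail. Together they are at most
$\sum\psi_B\,\sigma(1+N_B^2)$, with $\psi_B\leq C_i$ and
$\sum\psi_B=o(R_i^3)|Z'|$. For the inserted particles one uses here
$r^3(r^{9/10})^{-5}\to0$.
\end{enumerate}
By Lemma \ref{dens} the third error is at most $C_i\Delta(\sigma)+o(R_i^3)|Z'|$.
Hence $(1+C_i)\Delta(\sigma)\geq\frac14\eta_iR_i^3|Z'|$, and Lemma
\ref{tilt}(ii) applies with $t=c_iR_i^3$.
\qed

Away from defective boxes, the phase chosen on the largest scale is passed down
to the smallest one.

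\begin{lemma}\label{descent}
The $\eta_i,A_i,s_i$ can be chosen so that the following holds. Let
$N\leq\rho_*V$, and suppose that no defective box of a level $i<n$ has its
centre in $x+[-R_i,R_i]^3$. Then
\begin{align*}
\Phi_{n-1}(x)\geq\nu_{n-1}+2\ve_{n-1}&\ \Longrightarrow\ \tfrac12\leq\Phi_0(x)\leq C_*,\\
\Phi_{n-1}(x)\leq\nu_{n-1}-2\ve_{n-1}&\ \Longrightarrow\ \Phi_0(x)\leq g/8 .
\end{align*}
\end{lemma}
\proof We have $J_l*X(x)\leq7\rho_*$ for all $l$. For $l\geq n$ this holds
because the periodized $K_l$ is at most $7/V$. Hence $\Phi_0(x)\leq C_*$. In the
box of level $i$ nearest to $x$ we have $|\Phi|\leq C_*$, and $\Phi_i$ varies by
less than $\ve_i/2$ if $R_{i+1}$ is large.

Suppose $\Phi_i(x)\geq\nu_i+2\ve_i$. Centre the box at $0$, use units of $R_i$,
and put $\delta=(\rho_i^+-\rho)_+$. For small $s_i$, both $\Phi$ and
$\Phi_{i-1}$ are bounded below in the box by
\begin{equation}\label{low}
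\nu_i+\ve_i+\kappa_i\rho_i^+-\kappa_iG_i*\delta .
\end{equation}
Let $w$ be the restriction of $\delta$ to $[-t,t]^3$, for an integer
$t\leq A_i$, and $I(t)=\int w$. By the minimality of $\rho_i^+$,
\[
f_{i-1}(\rho)-f_{i-1}(\rho+w)\geq-(\nu_i+\kappa_i\rho_i^+)w+\tfrac12\kappa_iw^2 .
\]
Since $\int w^2\geq\int w\,G_i*w$, we get
\[
\eta_i>\Gamma(w)\geq\ve_iI(t)-\kappa_i\int w\,G_i*(\delta-w).
\]
In the box $\bar G_i*\delta\leq2\rho_*$, and $G_i/\bar G_i\to0$ at infinity. So
there is an integer $t_0$ such that distances larger than $t_0$ contribute at
most $\ve_i/2$ to $\kappa_iG_i*\delta$. It follows that
\[
\tfrac12\ve_iI(t-t_0)\leq C_i\big(I(t)-I(t-t_0)\big)+\eta_i ,
\]
where $t_0$ and $C_i$ do not depend on $\eta_i,A_i,s_i$. If
$I(t_0+1)\geq4\eta_i/\ve_i$, then $I(t)$ grows exponentially up to $t=A_i$. For
large $A_i$ this contradicts $I(t)\leq C\rho_*t^3$. Therefore
$\kappa_iG_i*\delta(x)\leq\ve_i/2+C_i\eta_i/\ve_i\leq\ve_i$ for small $\eta_i$.
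By (\ref{low}), $\Phi_{i-1}(x)\geq\nu_i+\kappa_i\rho_i^+$.

If $\Phi_i(x)\leq\nu_i-2\ve_i$, take $\delta=(\rho-\rho_i^-)_+$ and use
$\Gamma(-w)$. The same computation gives
$\Phi_{i-1}(x)\leq\nu_i+\kappa_i\rho_i^-$. Now use (\ref{step}) to descend from
$i=n-1$ to $i=1$, and then (\ref{first}).
\qed

It remains to find what happens on the largest scale. Put $\ell=L/m_n$. We may
assume $\ell\geq L^{9/10}$.

\begin{lemma}\label{top}
Let $\nu=\nu_{n-1}+2\lambda\varrho$ with $\alpha\leq g\varrho\leq4\alpha$. There
is $r_0=r_0(\alpha)\in(0,\frac14)$ such that, for large $n$ and large $R_n$, the
following event $\mathcal T$ has probability at least $1-1/n$. One has
$|N/V-\varrho|\leq1/n$, and for some point $x_0$
\begin{enumerate}
\item[(i)] $\Phi_{n-1}\geq\nu_{n-1}+2\ve_{n-1}$ within distance $r_0\ell$ of
$x_0+\ell\Z^3$;
\item[(ii)] $\Phi_{n-1}\leq\nu_{n-1}-3\ve_{n-1}$ outside
$x_0+\ell\Z^3+[-\ell/4,\ell/4]^3$.
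\end{enumerate}
\end{lemma}
\proof Write $f=f_{n-1}$, $\ve=\ve_{n-1}$, $\theta=\theta_n$, $m=m_n$ and
$\lambda'=\lambda-\frac12\sum_{l\geq n}\kappa_l$. For $\rho\geq0$ on the unit
torus let $\bar\rho=\int\rho$, $\hat\rho_l=\int\rho\,e^{2\pi imx_l}$ and
\[
\mathcal E(\rho)=\int f(\rho)-\theta\sum_{l=1}^3|\hat\rho_l|^2
+\lambda'\bar\rho^2-\nu\bar\rho .
\]
By the choice of the $\hat G_l$, the last three terms represent $W_{n-1}/V$. The
field $\Phi_{n-1}-\nu_{n-1}$ is represented by
\[
\psi(x)=2\lambda\varrho-2\lambda'\bar\rho
+2\theta\sum_l|\hat\rho_l|\cos2\pi m(x-x_0)_l .
\]
Lemma \ref{tilt}(i) shows that $\PP(N>\rho_*V)\to0$ as $R_n\to\infty$. Apply the
proof of Lemma \ref{boxes} with $\Lambda$ as the only box, keeping all terms of
(\ref{W}), and with $\rho^*$ the cell averages of a minimizer of $\mathcal E$.
For each $\eta>0$ and small enough cells, it gives
$\mathcal E(\rho)\leq\min\mathcal E+\eta$ with probability tending to one. Now
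$\mathcal E\geq\frac\tau2\int\rho^2-\nu\bar\rho-C$, $\mathcal E$ is weakly lower
semicontinuous on $L^2$, and $\psi$ depends on finitely many Fourier
coefficients. So, for small $\eta$, $\bar\rho$ and $\psi$ are as close as we
like to those of a minimizer, uniformly in $\beta$ and $\varrho$. It suffices to
study minimizers.

For a minimizer, $\bar\rho\leq C/g$, and $\nu_{n-1}+\psi(x)$ is a subgradient of
$f$ at $\rho(x)$. Hence $|\psi|\leq Cg$ and $\rho\leq C/g$. By (\ref{flat}),
\begin{equation}\label{alt}
\psi(x)>\ve\Rightarrow\rho(x)\geq1/2g,\qquad\psi(x)<-\ve\Rightarrow\rho(x)\leq2 .
\end{equation}
As $\psi=2\lambda(\varrho-\bar\rho)+O(2^{-n})$, this forces
$\lambda|\bar\rho-\varrho|\leq C2^{-n}$.

Compare $\rho$ with the profile of the same mean which equals $1/2g$ on equal
balls around $m^{-1}\Z^3$ and $2$ elsewhere. The balls have radius
$O(\alpha^{1/3}/m)$. By (\ref{flat}) the integral of $f$ for this profile is at
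most $f(\bar\rho)+2\ve\bar\rho$, while $\int f(\rho)\geq f(\bar\rho)$. Since
$\ve\leq\theta$,
\[
\sum_l|\hat\rho_l|^2\geq3(1-C\alpha^{2/3})(\bar\rho-2)^2-2\bar\rho\geq2.9\,\bar\rho^2 .
\]
So $0.9\bar\rho\leq|\hat\rho_l|\leq\bar\rho$ for each $l$. Put
$a=2\theta\bar\rho$, and note that $\ve/a\leq g/\alpha$.

If $\max\psi\geq a/2$, then $\psi>\ve$ on a set whose measure is at least an
absolute constant. By (\ref{alt}) this is impossible for small $\alpha$. Hence
$\psi\leq-0.4a$ wherever one of the cosines is non-positive, which gives (ii).
On the other hand, $\{\rho>2\}$ has measure at least $c\alpha$, and there
$\psi\geq-\ve$. This set contains a point at distance at least $c\alpha^{1/3}/m$
from the maxima of $\psi$. So $\max\psi\geq c\alpha^{2/3}a-\ve$, which gives (i).
\qed

\section{Bose-Einstein condensation}\label{BEC}
We fix $\varrho$ and $\mu$ with
\begin{equation}\label{mu}
2\alpha\leq g\varrho\leq3\alpha,\qquad\mu=\nu_\infty-\tfrac12v(0)+2\lambda\varrho .
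\end{equation}
Since $v_\Lambda(0)\to v(0)$, Lemma \ref{top} applies for large $n$, with a
density parameter tending to $\varrho$. Together with Lemma \ref{tilt}(i) it
gives $N/V\to\varrho$ in $L^2(\PP)$.

Along a sequence of cubes we speak of
\begin{enumerate}
\item macroscopic occupation, if $\liminf V^{-1}\omega(N_0)>0$;
\item generalized condensation, if
$\lim_{\delta\to0}\liminf V^{-1}\sum_{|k|<\delta}\omega(N_k)>0$;
\item non-extensive condensation, if there is generalized condensation and
$V^{-1}\sup_k\omega(N_k)\to0$.
\end{enumerate}
Let $\Psi\geq0$ be the kernel of $\omega^{1/2}$ with respect to
$dX=\sum_Ndx_1\cdots dx_N/N!$, and let $Y=X_{\beta/2}$. The pair $(X,Y)$ has the
law $\Psi^2dXdY$, and the one-particle density matrix is
\begin{equation}\label{overlap}
\gamma(x,y)=\int\Psi(X+\delta_x,Y)\,\Psi(X+\delta_y,Y)\,dX\,dY .
\end{equation}
This kernel is non-negative and translation invariant. Its eigenvalues are the
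$\omega(N_k)$, and the largest is $\omega(N_0)$.

Call a random subset of a lattice $b\Z^3$ \emph{$\epsilon$-sparse} if it
contains any given finite set $Z$ with probability at most $\epsilon^{|Z|}$. We
say \emph{sparse} if $\epsilon$ can be made as small as we wish by the choice of
the parameters that follow $\alpha$. A union of a fixed number of sparse sets is
sparse. In checking sparseness one may assume that the sites of $Z$ are a fixed
number of steps apart.

For a cube $Q$ with corners in the lattice, let $|\partial Q|$ be the number of
sites on its surface. Suppose that a random family of cubes contains any given
family with probability at most $\prod\epsilon^{|\partial Q|}$. Then the union
of their surfaces contains $Z$ with probability at most
\[
\epsilon^{|Z|/2}\prod_{Q:\,\partial Q\cap Z\neq\emptyset}(1+\epsilon^{|\partial Q|/2})
\leq(2\sqrt\epsilon)^{|Z|}
\]
for small $\epsilon$. By Lemma \ref{boxes} and H\"older's inequality with the
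weights $2^{-i}$, this applies to the defective boxes of all levels together.
So their surfaces form a sparse set.

We first bound the occupation of single levels.

\begin{theorem}\label{t1}
As $n\to\infty$,
\[
\frac1V\sup_k\omega(N_k)\leq64\,\varrho\,m_n^{-3}+o(1).
\]
\end{theorem}
\proof Let $b$ be the power of two in $[\beta,2\beta)$. To $z\in b\Z^3$ attach
the block $z+[-b/2,b/2)^3$. Call $z$ \emph{occupied} if $N\leq\rho_*V$,
$\Phi_0(z)\leq g/8$, and the block contains a particle of $X$.

The occupied sites are sparse. To see this let $h_z$ be the product of
$\min(1,X(\zeta_z))$, a cutoff supported in $\Phi_0(z)\leq g/6$, and the
indicator of $N\leq\rho_*V$. Here $\zeta_z=1$ on the block, $\zeta_z$ is
supported in $z+[-b,b]^3$, and $|\nabla\zeta_z|^2\leq Cb^{-2}\zeta_z$. For large
$R_1$ we can take $\delta=Cb^{-2}$ in Lemma \ref{tilt}(ii). Discard particles by
means of $\chi_z=\sin(\frac\pi2\xi_z^4)$, where $\xi_z=1$ on $z+[-b,b]^3$ and
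decreases linearly to $0$ on the boundary of $z+[-2b,2b]^3$. In this cube the
error density in (\ref{loc}) is at most $Cb^{-1}\chi_z^2+Cb^{-5}$. Each
discarded particle lowers $\frac g2\int u^2$ by at least $g/2$. By (\ref{W}) it
raises $W_0$ by at most $g/5+\lambda\rho_*$. At least one particle is discarded
for each $z\in Z'$. Using (\ref{ent}) with $s=g/10$, and Lemma \ref{dens}, we
get
\[
\Delta\geq\tfrac17g|Z'|-Cb^{-5}\big(g^{-3}\Delta+g^{-2}b^3|Z'|\big).
\]
So Lemma \ref{tilt}(ii) applies with $E=g/10$ and $t=c\beta g$, which is large.

Give each occupied site the cube $z+[-2b,2b]^3$. Next consider the trajectories
over $[0,\beta/2]$ that start in the block of $z$. Let $l$ be the integer part
of their largest displacement divided by $b$, capped at $\lceil\sqrt L\rceil$.
If $l\geq1$, give $z$ the cube of half-side $(l+2)b$. By Lemma \ref{move}, a
prescribed family of the latter cubes has probability at most
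$\prod Cg^{-1}\beta^{9/2}e^{-c\beta l^2}$.

Call \emph{marked} these two kinds of cubes and the defective boxes. The sites on
their surfaces, called \emph{black}, form a sparse set. Therefore, with
probability tending to one, $\mathcal T$ holds and every self-avoiding lattice
path of $\lceil\sqrt L\rceil$ sites is less than half black. In particular the
cap on $l$ is not reached. Let $\mathcal G$ be the set of pairs $(X,Y)$ given
which this event has positive probability. Then $\PP(\mathcal G)\to1$.

We claim that $(X+\delta_x,Y)$ and $(X+\delta_y,Y)$ cannot both lie in
$\mathcal G$ if $|x-y|_\infty\geq2\ell$. Otherwise choose for each pair a system
of trajectories for which the event holds. Start at $x$, and follow alternately
a trajectory of the first system to $Y$ and one of the second system back. This
gives a continuous curve which ends at $y$. Some arc of it crosses the middle
half of one of the slabs of width $\ell/2$ in Lemma \ref{top}(ii), for the first
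system. The fields $\Phi_{n-1}$ of the two systems differ by $O(1/V)$, so in
this slab both are at most $\nu_{n-1}-2\ve_{n-1}$.

Every trajectory which meets the arc lies in a marked cube of its own system.
This is clear if its displacement is at least $b$. If not, it starts in the
block of a site $z$ in the slab. By Lemma \ref{descent}, either $z$ is occupied
or it lies well inside a defective box. So the arc is covered by a connected
family of marked cubes. Two intersecting cubes, neither containing the other,
have intersecting surfaces. Hence the surfaces of the maximal cubes of the family
contain a self-avoiding path of $\lceil\sqrt L\rceil$ sites. At least half of it
is black in one of the two systems, which proves the claim.

By the claim, (\ref{overlap}) and the Schwarz inequality,
\[
\iint_{|x-y|_\infty\geq2\ell}\gamma\leq
2V\big(\EE[N1_{\mathcal G^c}]\,\EE N\big)^{1/2}=o(V^2).
\]
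For the other pairs use $\gamma\leq\omega(N)/V$, and recall that
$\omega(N_0)=V^{-1}\iint\gamma$.
\qed

We turn to the inside of a drop. From now on $b=32$, and $\mathsf B_z$ is the
block of $z\in b\Z^3$. The three edges leaving $z$ in the positive directions
\emph{belong} to $z$. A \emph{leg} is the part of a trajectory over the times
$[-1,1]$.

\begin{lemma}\label{legs}
Let $M$ be a given integer. On an extension of the probability space there are a
$\sigma$-field $\mathcal F$ and an $\mathcal F$-measurable set of \emph{good}
edges, each carrying $M+2$ particles of its own, with these properties.
\begin{enumerate}
\item[(i)] $Y$ and the positions of all other particles are
$\mathcal F$-measurable. Given $\mathcal F$, the carried particles are
independent at time $0$, and those of the edge $zz'$ are uniform in
$\mathsf B_z\cup\mathsf B_{z'}$.
\item[(ii)] There is a sparse set of \emph{bad} sites such that, if
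$N\leq\rho_*V$, $\frac12\leq\Phi_0(z)\leq C_*$ and $z$ is not bad, then the
edges belonging to $z$ are good.
\end{enumerate}
\end{lemma}
\proof Let $\mathsf D_z$ be the open cube of half-side $D\geq10b$ around $z$.
Independently, give each leg at most one tag. A leg confined to $\mathsf D_z$ is
tagged by each edge belonging to $z$ with probability $(10D)^{-3}$.

Let $U_{pq}$ be the time integral of the potential between the legs $p$ and $q$,
where $p$ is tagged. Define $\bar U_{pq}\geq|U_{pq}|$ as the time integral of the
supremum of $|v_\Lambda|$, obtained when each tagged leg of the pair ranges over
its cube $\mathsf D_z$. Write
\[
e^{-U_{pq}}=e^{-\bar U_{pq}}+\big(e^{-U_{pq}}-e^{-\bar U_{pq}}\big).
\]
Accordingly, join $p$ and $q$ by a bond with probability
$1-e^{U_{pq}-\bar U_{pq}}\leq1-e^{-2\bar U_{pq}}$, independently. A tagged leg
without bonds is \emph{isolated}.

Condition on the tags, the bonds, the trajectories outside $(-1,1)$ and the legs
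which are not isolated. The weight then contains no interaction depending on the
isolated legs. They are independent Brownian bridges, conditioned to stay in
their cubes. At times $1$ and $2$ the Dirichlet heat kernel of a cube is
comparable to the product of the ground states. So, uniformly in the endpoints,
the density of the midpoint is at least $c(D)$ times the uniform density on the
two blocks of the tag. With one more coin we can therefore declare each isolated
leg \emph{active} with probability $c(D)$, in such a way that active legs have
uniform midpoints. An edge is good if it has $M+2$ active legs, and it carries
the first $M+2$ of them. Let $\mathcal F$ contain the above data, the coins and
all other legs. This gives (i).

Put $\bar v(x)=\sup_{|y|_\infty\leq3D}|v_\Lambda(x+y)|$. Then $\bar v\leq Cg$ and
$\int_\Lambda\bar v\leq C(D)g$. Call $z$ bad in each of the following cases.
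\begin{enumerate}
\item[(a)] $N\leq\rho_*V$, $\frac12\leq\Phi_0(z)\leq C_*$, and $z+[-2b,2b]^3$
holds fewer than $c'/g$ particles at time $0$.
\item[(b)] More than $c'/2g$ of the particles in this cube have legs not confined
to $\mathsf D_z$.
\item[(c)] $\int_{-1}^1\bar v*X_t(z)\,dt>C'$.
\item[(d)] At least $c'/2g$ legs are confined to $\mathsf D_z$ and (c) fails,
but an edge belonging to $z$ has fewer than $M'$ isolated legs.
\item[(e)] An edge belonging to $z$ has at least $M'$ isolated legs and is not
good.
\end{enumerate}
The implication in (ii) is clear. We show that each case is sparse.

For (a), let $h_z$ be a cutoff supported where $N\leq\rho_*V$,
$\frac13\leq\Phi_0(z)\leq C_*+1$, and a smooth count of the particles in
$z+[-b,b]^3$ is at most $2c'/g$. We can take $\delta=Cg$. Discard the particles
in $\mathsf B_z$, using a localization function supported in $z+[-b,b]^3$.
Insert $l=\lfloor c''/g\rfloor$ particles in the Dirichlet ground state of
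$z+[-b/4,b/4]^3$, whose energy is below $\frac18$. By (\ref{loc}), (\ref{ent})
and (\ref{W}), $\Omega$ decreases by at least $l/4-l/8-Cgl^2-Cc'/g-C$ per site.
Choose $c''$ and then $c'$ small. Lemma \ref{tilt}(ii) applies with $E$ and $t$
of order $1/g$.

Case (b) is sparse for large $D$, by Markov's inequality and Lemma \ref{move} in
both directions of time. Case (c) is then sparse for large $C'$, by Lemma
\ref{tilt}(i), stationarity and Jensen's inequality in $t$. Case (e) is sparse
for large $M'$, since the coins are independent.

For (d), condition on the trajectories and fix one edge at each site of $Z$. Let
$M''\gg M'e^{2C'}$. For small $g$, the edges with fewer than $M''$ tagged legs
form a sparse set, since tags in disjoint cubes $\mathsf D_z$ are independent.
Condition on the tags and select $M''$ legs on each of the other edges. A
selected leg has no bond to the unselected ones with probability at least
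$e^{-2C'}$, and these events are independent. So the edges with fewer than $M'$
such legs form a sparse set. Finally consider the bonds between selected legs.
Their expected number at one edge is at most $C(D)g{M''}^2$. To touch $l$ given
edges one needs at least $l/2$ of these independent bonds. This has probability
at most $(C(D)g{M''}^2)^{l/2}$, and $g$ is chosen after $M''$.
\qed

The next lemma is a form of the unpredictable paths of \cite{BPP,HM}.

\begin{lemma}\label{paths}
Let $z_0,z_1\in\Z^3$ and $d=|z_0-z_1|$. There is a random lattice path $\pi$ from
$z_0$ to $z_1$, staying within $C(1+d^{3/4})$ of the segment, such that two
independent copies satisfy
\[
\EE\exp\Big(c\sum_{z\in\pi,\,z'\in\pi'}e^{-|z-z'|}\Big)\leq2 .
\]
The constants are absolute.
\end{lemma}
\proof Let $e$ be the direction of the segment, and let $U_{pl}$ be independent
and uniform in the unit disc orthogonal to $e$. For $0\leq t\leq d$ put
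\[
\xi(t)=z_0+te+\sum_{p\geq0}\sum_l2^{3p/4}\big(1-|2^{-p}t-l|\big)_+U_{pl},
\]
using only the tent functions supported in $[0,d]$. This curve is uniformly
Lipschitz. Let $\pi$ follow it at bounded distance.

Condition on the $U_{pl}$ whose tents begin before time $s$. They determine
$\xi$ up to time $s$. If $r=\min(t-s,d-t)\geq2$, some other tent with
$r/4<2^p\leq r/2$ is at least $\frac12$ at $t$. So the transverse part of
$\xi(t)$ has conditional density at most $Cr^{-3/2}$.

Fix $\xi'$ and let $w(x)=\sum_{t'}e^{-|x-\xi'(t')|}$, the sum being over
integers. This function, and its integrals over the planes orthogonal to $e$,
are bounded. Hence the conditional mean of $\sum_{t\geq s}w(\xi(t))$ is at most
$C$ for every $s$. By iteration the $p$-th moment of $\sum_tw(\xi(t))$ is at most
$p!\,C^p$, and the lemma follows.
\qed

\begin{theorem}\label{t2}
There is $c>0$ such that, for large $n$, $\gamma(x,y)\geq c$ for almost all $x,y$
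with $|x-y|\leq r_0\ell/4$.
\end{theorem}
\proof Let $x\in\mathsf B_{z_0}$ and $y\in\mathsf B_{z_1}$. A \emph{route} is a
self-avoiding lattice path from $z_0$ to $z_1$ such that all edges belonging to
its sites are good. Let $I$ be the minimum, over probability measures on routes,
of the mean of $(1+1/M)^{|\pi\cap\pi'|}$ for two independent routes. Put
$I=\infty$ if there is no route. Then $I$ is $\mathcal F$-measurable. We first
show that
\begin{equation}\label{gI}
\gamma(x,y)\geq(4b^3)^{-1}\,\EE(1/I).
\end{equation}

Condition on $\mathcal F$, with $I<\infty$. Reserve a carried particle $p_0$ on
an edge belonging to $z_0$, and a different one $p_1$ on an edge belonging to
$z_1$. On each good edge fix $M$ further carried particles. For $l=0,1$ let $P_l$
be the conditional law of the unlabelled configuration without $p_l$.

Given a route, modify $P_0$ as follows. Force $p_1$ into $\mathsf B_{z_1}$. On
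each edge of the route choose one of the $M$ particles at random, and force it
into the block which the route visits first. Modify $P_1$ by forcing $p_0$ into
$\mathsf B_{z_0}$, and one particle on each edge into the block visited second.
Both modifications put one uniform particle in every block of the route and leave
$M-1$ of the $M$ particles of each of its edges as they were. So they give the
same unlabelled law. Let $P$ be its average over the optimal measure on routes.

Before the labels are forgotten, the first modified law has the density
\[
2\cdot1\{p_1\in\mathsf B_{z_1}\}\prod_{e\in\pi}(2n_e/M)
\]
with respect to the original one, where $n_e$ counts those of the $M$ particles
of $e$ which lie in its first block. The factors $2n_e/M$ are independent, with
mean $1$ and second moment $1+1/M$. Forgetting labels does not increase the
$L^2$ norm of a density. Therefore $\int(dP/dP_l)^2dP_l\leq2I$ for $l=0$, and
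likewise for $l=1$. By the Jensen and Schwarz inequalities,
\[
\int\sqrt{dP_0\,dP_1}\geq
\Big(\int\frac{dP}{dP_0}\,dP\int\frac{dP}{dP_1}\,dP\Big)^{-1/2}\geq\frac1{2I}.
\]
The measure $\Psi(X+\delta_x,Y)^2dXdY$ is the intensity for finding a particle at
$x$, the others at $X$, and the given $Y$. Keeping only the particle $p_0$, we
see that it dominates $(2b^3)^{-1}\EE[1_{I<\infty}P_0\otimes\delta_Y]$. The same
holds for $y$ and $P_1$. The overlap in (\ref{overlap}) is monotone and jointly
concave in the two measures, and (\ref{gI}) follows.

Now call a site \emph{black} if it is bad or lies on the surface of a defective
box. This set is $\epsilon$-sparse. Distances are measured in lattice steps. A
\emph{cluster} is a component of the black set under steps of sup-length $1$,
and a \emph{group} is a component under steps of sup-length at most $2$. Let
$\mathcal A$ be the event that $\mathcal T$ holds, $z_0$ lies in the concentric
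half of one of the balls of Lemma \ref{top}(i), no group has more than $\sqrt L$
sites, and no cluster contains or surrounds $z_0$ or $z_1$. By translation
invariance and the usual counting of connected sets,
\[
\PP(\mathcal A)\geq cr_0^3-C\epsilon-o(1)\geq\tfrac12cr_0^3 .
\]

We use the following fact \cite{K,T}. For a finite cluster in $\Z^3$, the sites
at sup-distance $1$ from it which are joined to infinity by a nearest-neighbour
path avoiding it form a set connected by nearest-neighbour steps. These sites
are not black. On $\mathcal A$, take the path $\pi$ of Lemma \ref{paths}, lead
it through this set around each cluster that it meets, and erase loops. The new
path $\tilde\pi$ stays in the ball. It has no black site, and so it enters no
defective box. By Lemmas \ref{descent} and \ref{legs} it is a route.

A common site of $\tilde\pi$ and $\tilde\pi'$ lies in $\pi\cap\pi'$, or is
adjacent to a group which is within distance $1$ of both $\pi$ and $\pi'$. A
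group $\mathcal C$ has at most $26|\mathcal C|$ adjacent sites. Let $M\geq26$.
Expanding the product over the groups, which are disjoint, we get for fixed
$\pi,\pi'$
\begin{align*}
\EE\big[1_{\mathcal A}(1+1/M)^{|\tilde\pi\cap\tilde\pi'|}\big]
&\leq\exp\Big(\frac{|\pi\cap\pi'|}M+\sum_{\mathcal C}(e\epsilon)^{|\mathcal C|}\Big)\\
&\leq\exp\Big(\big(M^{-1}+C\epsilon\big)\sum_{z\in\pi,\,z'\in\pi'}e^{-|z-z'|}\Big),
\end{align*}
where $\mathcal C$ runs over all possible groups within distance $1$ of both
paths. Choose $M$ large and $\epsilon$ small. Lemma \ref{paths} gives
$\EE[1_{\mathcal A}I]\leq2$. Hence $\EE(1/I)\geq\PP(\mathcal A)^2/2$, and
(\ref{gI}) proves the theorem.
\qed

We can now state the main result.

\begin{theorem}\label{t3}
Let $v$ be the potential (\ref{v}), with $m_n=2^n$ for even $n$ and $m_n=1$ for
odd $n$. Let $\beta\in[\beta_0,\beta_1]$, and let $\varrho$ and $\mu$ satisfy
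(\ref{mu}). In the cubes of side $R_n$ the Gibbs states of (\ref{H}) have
$\omega(N)/V\to\varrho$, and there is $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] Along even $n$ the condensation is non-extensive: for every
$\delta>0$,
\[
\lim\frac1V\sup_k\omega(N_k)=0,\qquad
\liminf\frac1V\sum_{|k|<\delta}\omega(N_k)\geq c .
\]
\item[(ii)] Along odd $n$, $\liminf V^{-1}\omega(N_0)\geq c$.
\item[(iii)] There are integers $N^{(n)}$ with $N^{(n)}/R_n^3\to\varrho$ such
that (i) and (ii) hold for the canonical Gibbs states of the two-body
Hamiltonian (\ref{ham}) with $N^{(n)}$ particles.
\item[(iv)] The gauge symmetry is spontaneously broken: for every $h>0$ the
Gibbs states $\omega^h$ of $H-h\sqrt V(a_0+a_0^*)$ satisfy
\[
\liminf_{n\to\infty}V^{-1/2}\omega^h(a_0)\geq c .
\]
\end{enumerate}
\end{theorem}
\proof Let $\delta_n=\ell^{-1/2}$, which tends to $0$. Since $\gamma\geq0$,
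Theorem \ref{t2} gives
\begin{equation}\label{band}
\frac1V\sum_{|k|<\delta_n}\omega(N_k)\geq\frac1V\sum_k\hat\phi(k/\delta_n)\omega(N_k)
=\int_{\R^3}\delta_n^3\phi(\delta_ny)\gamma(0,y)\,dy\geq c .
\end{equation}
With Theorem \ref{t1} this is (i). For odd $n$ we have $\ell=L$, and Theorem
\ref{t2} gives (ii).

For (iii), regard the canonical expectations as functions of the random number
$N$. The canonical value of the left side of (\ref{band}) is at most $N/V$ and
has mean at least $c$. So it exceeds $c/2$ with probability bounded away from
zero. The same holds for $N_0/V$ when $n$ is odd. On the other hand
$N/V\to\varrho$ in probability, and for even $n$ the canonical value of $N_0/V$
tends to $0$ in probability. A suitable $N^{(n)}$ therefore exists. The level
$k=0$ is the most occupied one also in the canonical state.

For (iv), tile $\Lambda$ by cubes $Q$ whose side is a small fixed fraction of
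$\ell$. Let $0\leq f_Q\leq1$ be smooth and supported in $Q$, with
$|\nabla f_Q|\leq1$ and $\int f_Q\geq|Q|/2$. The operators
$q_Q=a(f_Q)+a^*(f_Q)$ commute. Theorem \ref{t2} gives
$\omega(q_Q^2)\geq c|Q|^2$, and Lemma \ref{tilt}(i) gives
$\omega(q_Q^4)\leq Cg^{-2}|Q|^4$. Hence $\omega(|q_Q|)\geq c'|Q|$, with $c'>0$
independent of $n$.

Measure the $q_Q$ with Gaussian errors of variance $|Q|$. That is, let
$\chi_y^2$ be the density of the outcome $y$ given $q$, and put
$p_y=\omega(\chi_y^2)$ and $\sigma_y=\chi_y\omega\chi_y/p_y$. The state
$\int p_y\sigma_y\,dy$ is $\omega$ with the field displaced by $i\sum t_Qf_Q$,
where the $t_Q$ are centred Gaussians of variance $1/4|Q|$. As $\omega$ is gauge
invariant, $\gamma$ is bounded and $v$ is integrable, the energy changes by
$o(V)$. The state $\sigma_y$ has the same entropy as
$\omega^{1/2}\chi_y^2\omega^{1/2}/p_y$. As in Lemma \ref{tilt}, monotonicity of
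relative entropy then bounds the mean loss of entropy by the mutual information
of $q$ and $y$. This is at most $\frac12\sum_Q\ln(1+\omega(q_Q^2)/|Q|)=o(V)$.
Moreover the mean of $\sum_Q\mathrm{sgn}(y_Q)\sigma_y(q_Q)$ is at least
$c'V-o(V)$. By the variational principle there are signs $s_Q$ with
\[
\ln\tr e^{-\beta(H-h\sum s_Qq_Q)}\geq\ln\tr e^{-\beta H}+\beta hc'V-o(V).
\]
The operators $e^{-tH}$, $a(f)$ and $a^*(f)$ preserve positivity when $f\geq0$.
So the Dyson series shows that the left side does not decrease when
$\sum s_Qf_Q$ is replaced by the constant $1$. By convexity in $h$ we obtain
$2V^{-1/2}\omega^h(a_0)\geq c'-o(1)$.
\qed

Theorems \ref{t1} and \ref{t2} say that the coherence extends over the size of a
drop and no further. This length tends to infinity, which is all that
generalized condensation and symmetry breaking detect. The occupation of $k=0$
compares it with the size of the container. Thus the phenomenon found in
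\cite{MV} does not depend on a diagonal interaction, and neither $\hat v\geq0$
nor superstability excludes it.

The construction has limits. The potential has an attractive tail which is only
just integrable, the gas is at liquid-vapour coexistence, and the cubes are
adapted to the ranges $R_n$. Statement (iv) uses the term $\lambda N^2/V$ to hold
the density fixed. We do not know whether a pair potential can give
non-extensive condensation along all cubes, or whether it can do so when it is
non-negative or of finite range.

\begin{thebibliography}{99}
\bibitem{BPP} I. Benjamini, R. Pemantle, Y. Peres, Unpredictable paths and
percolation, Ann. Probab. 26 (1998) 1198.
\bibitem{BLP} M. van den Berg, J.T. Lewis, J.V. Pul\'e, A general theory of
Bose-Einstein condensation, Helv. Phys. Acta 59 (1986) 1271.
\bibitem{BZ} J.-B. Bru, V.A. Zagrebnov, Exactly soluble model with two kinds of
Bose-Einstein condensations, Physica A 268 (1999) 309.
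\bibitem{CS} T. Coulhon, A. Sikora, Gaussian heat kernel upper bounds via the
Phragm\'en-Lindel\"of theorem, Proc. London Math. Soc. 96 (2008) 507.
\bibitem{G} M. Girardeau, Relationship between systems of impenetrable bosons
and fermions in one dimension, J. Math. Phys. 1 (1960) 516.
\bibitem{HM} O. H\"aggstr\"om, E. Mossel, Nearest-neighbor walks with low
predictability profile and percolation in $2+\epsilon$ dimensions, Ann. Probab.
26 (1998) 1212.
\bibitem{JPZ} T. Jaeck, J.V. Pul\'e, V.A. Zagrebnov, On the nature of
Bose-Einstein condensation enhanced by localization, arXiv:1006.3924.
\bibitem{K} H. Kesten, Aspects of first passage percolation, Lecture Notes in
Math. 1180, Springer, 1986.
\bibitem{LP} J.L. Lebowitz, O. Penrose, Rigorous treatment of the van der
Waals-Maxwell theory of the liquid-vapor transition, J. Math. Phys. 7 (1966) 98.
\bibitem{LZ} O. Lenoble, V.A. Zagrebnov, Bose-Einstein condensation in the
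Luttinger-Sy model, arXiv:math-ph/0604068.
\bibitem{Le} M. Lewin, Geometric methods for nonlinear many-body quantum
systems, J. Funct. Anal. 260 (2011) 3535.
\bibitem{L} E.H. Lieb, Quantum-mechanical extension of the Lebowitz-Penrose
theorem on the van der Waals theory, J. Math. Phys. 7 (1966) 1016.
\bibitem{LSY} E.H. Lieb, R. Seiringer, J. Yngvason, Bose-Einstein condensation
and spontaneous symmetry breaking, arXiv:math-ph/0610034.
\bibitem{MV} T. Michoel, A. Verbeure, Non-extensive Bose-Einstein condensation
model, arXiv:math-ph/0011047.
\bibitem{NS} P. Nozi\`eres, D. Saint James, Particle vs. pair condensation in
attractive Bose liquids, J. Physique 43 (1982) 1133.
\bibitem{O1} OpenAI, Bose-Einstein condensation at positive temperature in the
dilute hard-sphere gas, preprint (2026), github.com/openai/math.
\bibitem{O2} OpenAI, Ground-state condensation in the dilute hard-sphere gas,
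preprint (2026), ibid.
\bibitem{O3} OpenAI, A density-uniform condensate bound for dilute Bose gases,
preprint (2026), ibid.
\bibitem{O4} OpenAI, A continuum temperature singularity for a radial pair
potential, preprint (2026), ibid.
\bibitem{PS} Y. Peres, A. Sly, Rigidity and tolerance for perturbed lattices,
arXiv:1409.4490.
\bibitem{P} D.S. Petrov, Quantum mechanical stabilization of a collapsing
Bose-Bose mixture, Phys. Rev. Lett. 115 (2015) 155302.
\bibitem{R} D. Ruelle, Statistical Mechanics: Rigorous Results, Benjamin, 1969,
Chapter 3.
\bibitem{T} \'A. Tim\'ar, Boundary-connectivity via graph theory, Proc. Amer.
Math. Soc. 141 (2013) 475.
\end{thebibliography}
\end{document}
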